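\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cf}{{\it cf.} }

\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[On Andr\'e's lattice theorem for abelian logarithms]{On Andr\'e's lattice theorem for the monodromy of abelian logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andr\'e proved that, for an abelian scheme with arithmetic monodromy and no isotrivial part, the relative integral monodromy of the logarithm of a section is a lattice in its relative algebraic monodromy. His proof draws on admissible variations of mixed Hodge structure and on theorems of Zucker, Graber--Starr and Mok--To.

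We give a simpler proof which quotes none of these. The first three are replaced by the Lefschetz $(1,1)$ theorem on the dual abelian scheme. What is needed from the fourth is proved directly, by a volume bound and one integration by parts.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $\sigma$ be a section of an abelian scheme $f:A\to S$, where $S$ is a smooth connected complex algebraic variety. Sections of abelian schemes are understood to be algebraic. We denote by $V_\Z$ the local system of periods $H_1(A_t,\Z)$, and put $V=V_\Z\otimes\Q$, $V_\R=V_\Z\otimes\R$. We fix $s\in S(\C)$ and put $\Pi=\pi_1(S(\C),s)$.

The logarithms of $\sigma(s)$ form a coset of $V_{\Z,s}$ in $\Lie A_s$, on which $\Pi$ acts by analytic continuation. Once a logarithm is chosen, this action is a homomorphism
\[
(c,\rho):\Pi\to V_{\Z,s}\rtimes GL(V_{\Z,s}),
\]
which is the monodromy of the $1$-motive $[\Z\to A]$ defined by $\sigma$. Let $\mathbf\Gamma$ be its image, let $\Gamma=\rho(\Pi)$, and let $\mathbf H$ and $H$ be their Zariski closures. The {\it relative integral monodromy} and the {\it relative algebraic monodromy} are the groups of translations
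\[
\Delta=\ker(\mathbf\Gamma\to\Gamma)=c(\ker\rho),\qquad U=\ker(\mathbf H\to H).
\]
We regard $U$ as a $\Q$-subspace of $V_s$. It contains the span $\Delta_\Q$ of $\Delta$, and both are $\Gamma$-stable.

\subsection{} Consider the following conditions:
\begin{itemize}
\item[$i)$] $A$ acquires no non-zero constant abelian subscheme on any finite \'etale cover of $S$;
\item[$ii)$] the multiples of $\sigma$ are Zariski-dense in $A$;
\item[$iii)$] $\Gamma$ is a lattice in $H(\R)$, that is \cite{BH}, it has finite index in $H(\Z)$.
\end{itemize}
It has been known since \cite{A1} that $i)$ and $ii)$ imply $U=V_s$. Corvaja and Zannier \cite{CZ} observed that this does not determine $\Delta$, and they treated elliptic schemes. Dolce and Tropeano \cite{DT} studied ramified sections. The general result for arithmetic monodromy is the main theorem of \cite{A2}.\footnote{There $ii)$ is assumed throughout. We use it only to quote $U=V_s$ in the last assertion.}

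\begin{thm}[Andr\'e]\label{main}
Under $i)$ and $iii)$, one has $\Delta_\Q=U$. Thus $\Delta$ has finite index in $U(\Z)$, and $\mathbf\Gamma$ is a lattice in $\mathbf H(\R)$. If $ii)$ holds too, then $\Delta$ has finite index in $H_1(A_s,\Z)$.
\end{thm}

\subsection{} We keep Andr\'e's plan, which is to descend a cohomology class to a Kuga family and to show that it vanishes there. Both steps can be carried out with much less.

In \cite{A2} the descent goes through admissible variations of mixed Hodge structure, the theorem of Graber and Starr \cite{GS} on restricting sections to curves, and Zucker's Hodge theory with degenerating coefficients \cite{Z}. We use only $H^2$ with constant coefficients and the Lefschetz $(1,1)$ theorem (\S2). No reduction to curves, or to simple abelian schemes, is needed.

For the vanishing, \cite{A2} invokes the main theorem of Mok and To \cite{MT}, the finiteness of Mordell--Weil groups of Kuga families. We prove the required statement in two lemmas (\S3), with no description of the boundary and no case distinction on the symmetric domain or the representation. A reader willing to quote \cite{MT} needs only \S\S2 and 4.

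\subsection{} Several ideas below are borrowed. The use of endomorphisms of the local system to show that $\Delta_\Q$ is a Hodge substructure comes from \cite[\S4.2]{A2}. The link between sections and Hodge classes goes back to Poincar\'e and Lefschetz; for abelian schemes see also \cite{Z}, \cite{S}, \cite{F}. The method of \S3, which is to show that the derivative of the Betti coordinates is square-integrable and then to integrate by parts, is due to Mok \cite{M} and Mok--To \cite{MT} (\cf the account in \cite{MN}). We replace their eigensection equation by a divergence formula in the spirit of Matsushima and Murakami \cite{MM}. We obtain square-integrability from Tate's telescoping series and a standard comparison argument of pluripotential theory.

\section{Sections of abelian schemes and divisor classes}

In this section and the next, $S$ is quasi-projective and $A/S$ is polarized.

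\subsection{Betti coordinates} The periods identify the flat bundle $(V_\R,\nabla)$ with the real vector bundle underlying $\Lie A$, so that $A(\C)=V_\R/V_\Z$. The fiber coordinate $\beta$ is defined up to a period. Hence $d\beta$ is a well-defined closed $1$-form on $A$ with values in $f^*V_\R$. Its class is integral, and $[n]^*d\beta=n\,d\beta$. For a section $\tau$ we put
\[
\eta_\tau=\tau^*d\beta,\qquad e(\tau)=[\eta_\tau]\in H^1(S,V)=H^1(\Pi,V_s).
\]
In particular, $e(\sigma)$ is the class of the cocycle $c$.

\subsection{Hodge classes} By \cite{D}, the cohomology of a smooth variety carries a functorial mixed Hodge structure, these structures form an abelian category, and $W_2H^2$ is the image of the $H^2$ of any smooth compactification. A {\it Hodge class} is the image of $1$ under a morphism from $\Q(0)$.

Let $\hat f:\hat A\to S$ be the dual abelian scheme. Its Betti coordinate $\hat\beta$ takes values in the dual of $V_\R$. Put $E=\End_\Gamma(V_s)$. Exterior product and contraction define maps
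\begin{align*}
H^1(S,V)&\to H^2(\hat A,\Q(1)), & [\xi]&\mapsto[\hat f^*\xi\wedge d\hat\beta],\\
E&\to H^2(A\times_S\hat A,\Q(1)), & a&\mapsto[a\,d\beta\wedge d\hat\beta]
\end{align*}
(we omit the factor $2\pi i$). Multiplication by $n$ acts by $n^q$ on the $H^q$ of the fibers. So, by the Leray spectral sequence, the first map is an isomorphism onto the $2$-eigenspace of $[2]^*$, and the second is an isomorphism onto the $6$-eigenspace of $([2]\times[3])^*$.

In this way $H^1(S,V)$ and $E$ become mixed Hodge structures, compatibly with base change. Restriction to the fiber at $s$ shows that $E$ is a Hodge substructure of $\End(V_s)$.

\begin{prop}\label{hodge}
$1)$ For any section $\tau$, the map $E\to H^1(S,V)$, $a\mapsto a\,e(\tau)$, is a morphism of mixed Hodge structures.

$2)$ Every Hodge class in $H^1(S,V)$ has a non-zero multiple of the form $e(\tau)$.
\end{prop}

\begin{proof}
1) By the formulas above, this map is the pull-back along $\tau\times1:\hat A\to A\times_S\hat A$.

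2) A Hodge class $x$ lies in $W_0H^2(\hat A,\Q(1))$. Since polarizable Hodge structures are semisimple, it lifts to a Hodge class on a smooth projective compactification of $\hat A$. By the Lefschetz $(1,1)$ theorem, $mx=c_1(L)$ for some $m>0$ and some algebraic line bundle $L$ on $\hat A$. As $x$ vanishes on the fibers, $L$ defines a section $\tau$ of $\operatorname{Pic}^0(\hat A/S)=A$. Thus
\[
L\cong(\tau\times1)^*\mathcal P\otimes\hat f^*M,
\]
where $\mathcal P$ is the Poincar\'e bundle and $M$ is a line bundle on $S$. The class $c_1(\mathcal P)$ belongs to $E$, because $([2]\times[3])^*\mathcal P\cong\mathcal P^{6}$, and restriction to a fiber shows that it is $\pm\mathrm{id}$. Taking components in the $2$-eigenspace of $[2]^*$, we get $mx=\pm e(\tau)$.
\end{proof}

\section{Betti coordinates of sections of Kuga families}

\subsection{Statement} Let $g$ be the relative dimension of $A/S$, let $\psi$ be the polarization form on $V$, and let $J$ be the complex structure of $V_\R=\Lie A$. Then $\langle v,v'\rangle=\psi(v,Jv')$ is a Euclidean metric on $V_\R$. We view the Siegel space $\mathfrak H$ as the set of all complex structures on $V_{\R,s}$ with this property.

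We call $A/S$ a {\it Kuga family} if the period map identifies the universal cover of $S$ with a complete totally geodesic complex submanifold of $\mathfrak H$. We assume this throughout \S3. The invariant K\"ahler form $-dd^c\log\det\operatorname{Im}Z$ of $\mathfrak H$, where $dd^c=\frac i{2\pi}\partial\bar\partial$, then induces a complete K\"ahler metric $\omega$ on $S$. If $\nu$ is a local generator of $f_*\Omega^g_{A/S}$, then
\begin{equation}\label{siegel}
\omega=-dd^c\log h,\qquad h(t)=\int_{A_t}|\nu\wedge\bar\nu|.
\end{equation}

\begin{thm}\label{kuga}
There is a local subsystem $V^0\subset V_\R$, carrying a flat Euclidean metric, such that $\eta_\tau$ takes its values in $V^0$ for every section $\tau$.
\end{thm}

We fix $\tau$ and write $\eta=\eta_\tau$, $n=\dim S$.

\subsection{Finiteness of the energy}

\begin{lemma}\label{energy}
One has $\int_S|\eta|^2\,\omega^n<\infty$.
\end{lemma}

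\begin{proof}
Let $\mu$ be the Betti form on $A$, defined by $\mu(X,Y)=\psi(d\beta(X),d\beta(Y))$. If $\Omega$ is a period matrix and $z=\Omega\beta$ is the holomorphic coordinate on $\Lie A$, then $\Omega\,d\beta=dz-(d\Omega)\beta$ is of type $(1,0)$. In other words,
\begin{equation}\label{linear}
d\beta(iX)=J\,d\beta(X).
\end{equation}
So $\mu$ is a semipositive $(1,1)$-form, and
\[
(\tau^*\mu+\omega)^n\ \ge\ n\,\tau^*\mu\wedge\omega^{n-1}=\tfrac12|\eta|^2\omega^n .
\]
We show that $\tau^*\mu+\omega$ has a potential of logarithmic growth, and therefore finite volume.

\smallskip
{\it The potential.} After scaling $\psi$, we may assume that it is the fiberwise Chern class of a relatively very ample line bundle $L$ with $[2]^*L\cong L^4$. Choose a dense affine open subset $S_0\subset S$, embedded as a closed subvariety of $\C^N$, over which $\nu$ exists as an algebraic generator, $L$ embeds $A_0=f^{-1}(S_0)$ into $\mathbb P^m\times S_0$, and $\tau=[1:\tau_1:\dots:\tau_m]$ with regular functions $\tau_j$. Let $\kappa$ be the pull-back to $A_0$ of the Fubini--Study form of $\mathbb P^m$.

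Put $\ell(t)=\log(2+|t|^2)$ for $t\in S_0$, and call a function on $S_0$ or $A_0$ {\it moderate} if it is $O(\ell)$. A continuous semialgebraic function on a closed semialgebraic subset of a Euclidean space grows at most polynomially \cite[Prop.~2.6.2]{BCR}. Since $\mathbb P^m(\C)$ is a compact real algebraic set, $\log q$ is moderate for every positive continuous semialgebraic function $q$ on $A_0$. We use this twice.

First, let $q$ be the ratio of the fiberwise volume forms $|\nu\wedge\bar\nu|$ and $\kappa^g$. Then $h(t)=\int_{A_t}q\,\kappa^g$, and $\int_{A_t}\kappa^g$ is constant. So $\log h$ is moderate.

Next, let $q$ be the ratio of the two metrics on $[2]^*L\cong L^4$ induced by the Fubini--Study metric of $L$. We get $[2]^*\kappa=4\kappa+dd^cr$ with $r$ moderate. The function
\[
u=\sum_{k\ge0}4^{-k-1}\,r\circ[2^k]
\]
is continuous and moderate, and in the sense of currents
\[
\kappa+dd^cu=\lim_{k\to\infty}4^{-k}[2^k]^*\kappa=\mu .
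\]
To check the last equality, write $\kappa$ in the local coordinates $(t,\beta)$, where $[2^k]$ is $(t,\beta)\mapsto(t,2^k\beta)$. The terms involving $dt$ or $d\bar t$ contribute $O(2^{-k})$. The coefficients of the $d\beta_j\wedge d\beta_l$ converge weakly to their averages over the fibers, and these averages are the coefficients of $\psi$.

Since $dd^cu$ is smooth, so is $u$. Together with \eqref{siegel}, this gives $\tau^*\mu+\omega=dd^c\Phi$ on $S_0$, for the smooth moderate function
\[
\Phi=u\circ\tau+\log\Big(1+\sum|\tau_j|^2\Big)-\log h .
\]

\smallskip
{\it The volume.} Choose $C>0$ such that $\Phi-C\ell\le-\ell$. Let $\chi$ be a smooth convex function with $\chi(y)=0$ for $y\le-1$ and $\chi(y)=y$ for $y\ge1$. As $0\le\chi'\le1$, the regularized maximum
\[
\Phi_k=C\ell+\chi(\Phi+k-C\ell)
\]
is plurisubharmonic. It equals $C\ell$ outside a compact set, and it equals $\Phi+k$ near any given compact set $K\subset S_0$ once $k$ is large. By Stokes' theorem,
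\[
\int_K(dd^c\Phi)^n\le\int_{S_0}(dd^c\Phi_k)^n=C^n\int_{S_0}(dd^c\ell)^n=C^n\deg S_0 .
\]
This bound does not depend on $K$, and $S\setminus S_0$ has measure zero.
\end{proof}

\subsection{A divergence formula} Write $\nabla=D+\theta$, with $\theta_X=\frac12J\,\nabla_XJ$. The endomorphism $\theta_X$ lies in $\mathfrak{sp}(\psi)$ and anticommutes with $J$, so it is symmetric for $\langle\,,\rangle$. The connection $D$ preserves $J$ and $\psi$, hence the metric. We extend $D$ to tensors by the Levi-Civita connection of $\omega$. Writing $\eta_X=\eta(X)$, we have
\begin{equation}\label{rules}
\eta_{iX}=J\eta_X,\qquad \theta_{iX}=J\theta_X,\qquad D\theta=0 .
\end{equation}
Indeed, \eqref{linear} says that $\nabla z$ is complex linear for every local holomorphic section $z$ of $\Lie A$. The first identity follows by taking for $z$ a logarithm of $\tau$, and the second by taking $z=Jv$ with $v$ flat. It suffices to prove the third on $\mathfrak H$, since $S$ is totally geodesic. There the tensor $D\theta$ is invariant under $Sp(V_{\R,s},\psi)$. The element $J$ of this group fixes the point $J\in\mathfrak H$. It acts by $-1$ on both arguments of $D\theta$, and also on its values, which anticommute with $J$. Hence $D\theta=-D\theta$.

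Let $e_1,\dots,e_{2n}$ be a real orthonormal tangent frame, and abbreviate $\theta_{e_j},\eta_{e_j},D_{e_j}$ to $\theta_j,\eta_j,D_j$. Define a global section $w$ of $V_\R$ and a real $1$-form $\lambda$ on $S$ by
\[
w=\sum_j\theta_j\eta_j,\qquad \lambda(X)=\langle w,\eta_X\rangle .
\]

\begin{lemma}\label{div}
One has $\operatorname{div}\lambda=|w|^2+\sum_{j,k}|\theta_j\eta_k|^2$.
\end{lemma}

\begin{proof}
Define $B$ by
\[
(D_X\eta)(Y)=B(X,Y)+\theta_Y\eta_X .
\]
Since $\eta$ is $\nabla$-closed, $(D_X\eta)(Y)-(D_Y\eta)(X)=\theta_Y\eta_X-\theta_X\eta_Y$; that is, $B$ is symmetric. By \eqref{rules}, $B$ is complex linear in $Y$, hence also in $X$. Using $D\theta=0$ and the symmetry of the $\theta_j$, we compute
\begin{align*}
\operatorname{div}\lambda
&=\sum_k\langle w,(D_k\eta)(e_k)\rangle+\sum_{j,k}\langle(D_k\eta)(e_j),\theta_j\eta_k\rangle\\
&=|w|^2+\sum_{j,k}|\theta_j\eta_k|^2+\sum_k\langle w,B(e_k,e_k)\rangle+\sum_{j,k}\langle B(e_k,e_j),\theta_j\eta_k\rangle .
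\end{align*}
The last two sums are traces in the index $k$, so they are unchanged when the frame $(e_k)$ is replaced by $(ie_k)$, the $e_j$ being kept. But this replacement changes their signs, because $B(iX,iX)=-B(X,X)$, $B(iX,Y)=JB(X,Y)$ and $\theta_j\eta_{iX}=-J\theta_j\eta_X$. So both vanish.
\end{proof}

\subsection{Proof of Theorem \ref{kuga}} Let $V^0\subset V_\R$ be the common kernel of the $\theta_X$. Since $D\theta=0$, it is a $D$-stable subbundle, and $\nabla=D$ on it. So $V^0$ is a local subsystem on which the metric is flat.

The norm of $\theta$ is constant, so $|\lambda|=O(|\eta|^2)$ is integrable by Lemma \ref{energy}. Following Gaffney \cite{G}, put $\chi_R=\max(0,1-\operatorname{dist}(s,\cdot)/R)$. This Lipschitz function has compact support because $S$ is complete, and therefore
\[
\int_S\chi_R\,\operatorname{div}\lambda\ \omega^n\le\frac1R\int_S|\lambda|\,\omega^n .
\]
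Let $R\to\infty$. Lemma \ref{div} gives $\theta_j\eta_k=0$ for all $j,k$, which means that $\eta$ takes its values in $V^0$. \qed

\section{Proof of Theorem \ref{main}}

\subsection{The Kuga family attached to $A/S$} This construction is standard (\cf \cite{Mo}). Shrinking $S$ does not change the monodromy groups, so we may assume that $S$ is affine and that $A/S$ is polarized. Passing to the cover defined by a subgroup of finite index of $\Gamma$ changes neither $\Delta$ nor the connected group $U$. So we may also assume that $\Gamma$ lies in the identity component $H(\R)^+$ and is trivial modulo $3$, hence torsion-free.

The group $H$ is normal in the derived group of the generic Mumford--Tate group \cite[Th.~1]{A1}. The Hermitian domain of the latter is totally geodesic in $\mathfrak H$ and receives the period map. By normality it splits as $\mathcal D\times\mathcal D_1$, with $H(\R)^+$ acting transitively on $\mathcal D$ and trivially on $\mathcal D_1$. The second component of the period map descends to a bounded holomorphic map on the algebraic variety $S$, so it is constant. We may thus view $\mathcal D$ as a totally geodesic submanifold of $\mathfrak H$ containing the image of the period map. The classifying map to the moduli space with level $3$ structure and the given polarization type factors as
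\[
S\xrightarrow{\ \phi\ }S'=\Gamma\backslash\mathcal D\longrightarrow\mathcal A_{g,3}.
\]

The quotient of a Hermitian symmetric domain by a torsion-free arithmetic group is a smooth quasi-projective variety \cite{BB}, and every holomorphic map to it from a smooth algebraic variety is algebraic \cite{B}. By $iii)$ this applies to $S'$, and both arrows are algebraic. The universal abelian scheme therefore pulls back to a Kuga family $A'/S'$, with $A=\phi^*A'$. On fundamental groups, $\phi$ induces $\rho:\Pi\to\Gamma$.

\subsection{Descent of the class of $\sigma$ modulo $\Delta$} Let $V'$ be the local system of rational periods of $A'/S'$. The inflation-restriction sequence reads
\[
0\to H^1(S',V')\xrightarrow{\ \phi^*\ }H^1(S,V)\to\Hom(\ker\rho,V_s),
\]
and $\phi^*$ is a morphism of mixed Hodge structures. For $a\in E$, the class $a\,e(\sigma)$ restricts to the homomorphism $a\circ c$ on $\ker\rho$, whose image is $a\Delta$. Hence
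\[
I:=\{a\in E\mid a\Delta=0\}=\{a\in E\mid a\,e(\sigma)\in\operatorname{Im}\phi^*\}.
\]
By Proposition \ref{hodge} 1), $I$ is a Hodge substructure of $E$. Since $V_s$ is a semisimple $\Gamma$-module \cite[4.2.6]{D}, $\Delta_\Q$ is the kernel of the evaluation map $V_s\to\Hom(I,V_s)$. It is therefore a Hodge substructure of $V_s$.

Let $p$ be the projector of $V_s$ whose kernel is $\Delta_\Q$ and whose image is the $\psi$-orthogonal of $\Delta_\Q$. It is a Hodge class in $I$. So $p\,e(\sigma)$ is a Hodge class in $\operatorname{Im}\phi^*\cong H^1(S',V')$. Proposition \ref{hodge} 2) provides a section $\tau$ of $A'/S'$ and an integer $m\ne0$ such that
\begin{equation}\label{descent}
m\,p\,e(\sigma)=\phi^*e(\tau).
\end{equation}

\subsection{Conclusion}\label{end} By \eqref{descent} and Theorem \ref{kuga} for $A'/S'$, the cocycle $p\circ c$ becomes a coboundary in $V_{\R,s}/V^0_s$. This means that $\mathbf\Gamma$ has a fixed point for the affine action
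\[
(v,\gamma)\cdot x=\gamma x+pv
\]
on $V_{\R,s}/V^0_s$. The Zariski closure $\mathbf H$ fixes the same point, so its translations act trivially: $pU\subset V^0_s$.

Thus $\Gamma$ preserves both a lattice and a Euclidean metric on the rational space $pU$, and acts on it through a finite group. By the theorem of the fixed part \cite[4.1.2, 4.4.3]{D}, the invariants in $V_s$ of a subgroup of finite index of $\Gamma$ form the homology of a constant abelian subscheme over the corresponding cover. So $i)$ forces $pU=0$, that is,
\[
U=\Delta_\Q .
\]

It follows that $[\mathbf H(\Z):\mathbf\Gamma]\le[U(\Z):\Delta]\,[H(\Z):\Gamma]<\infty$. The identity component of $\mathbf H$ is an extension of a semisimple group by a vector group, so it has no non-trivial character, and $\mathbf H(\Z)$ is a lattice in $\mathbf H(\R)$ \cite{BH}. Hence so is $\mathbf\Gamma$. Finally, under $ii)$ one has $U=V_s$ by \cite{A1}. \qed

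\section{Complements}

\subsection{Mordell--Weil groups of Kuga families} Let $\sigma$ be a section of a Kuga family satisfying $i)$. The argument of \S\ref{end}, with $p=\mathrm{id}$, gives $U=0$. If $\sigma$ had infinite order, a multiple of it would generate a non-zero abelian subscheme, and \cite{A1} would give $U\neq0$. So every section is torsion, which is the form of the Mok--To theorem quoted in \cite{A2}.

\subsection{Thin monodromy} In the proof of $\Delta_\Q=U$, condition $iii)$ served only to make $\Gamma\backslash\mathcal D$ an algebraic variety. Both Proposition \ref{hodge} and Lemma \ref{energy} depend on this, so the argument says nothing when $\Gamma$ has infinite index in $H(\Z)$. Dolce and Tropeano conjecture that the conclusion persists in that case \cite{DT}. In \cite[\S3]{DT2} they construct a substitute for $\Delta$, using loops which need not fix the periods, that is Zariski-dense in $U$.

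\end{document}
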